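\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}

\title{\textbf{Regularity of isometric immersions with finite bending energy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every $W^{2,2}$ isometric immersion of a smooth $d$-dimensional Riemannian manifold into a smooth $(d+1)$-dimensional one is locally of class $C^{1,1/(d+1)}$. There is no restriction on the dimension or on the curvatures. This settles the continuity of the differential for the limits in the asymptotic rigidity theorem of Ba\c{s}tu\u{g} \cite{B}, and it extends regularity results known for flat domains and for positively curved surfaces. In codimension $2 \le k < d$, we prove that $W^{2,p}$ isometric immersions are $C^{1,\alpha}$ if $p \ge k+1$ and $p > (d+k-1)/2$. An explicit immersion of the round sphere shows that the number $(d+k-1)/2$ cannot be lowered. The proof does not use rulings. It rests on a volume estimate for the set of directions in which the immersion almost preserves the length of chords.
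\end{abstract}

\section{Introduction}

An isometric immersion of a planar domain into $\R^3$ with square integrable second derivatives is more regular than the Sobolev embedding predicts. Its gradient is continuous and its image is a developable surface, as was shown by Pakzad \cite{P} and by M\"uller and Pakzad \cite{MP}, following work of Kirchheim \cite{K}. Liu and Pakzad \cite{LP} proved that $W^{2,2}$ isometric immersions of domains of $\R^d$ into $\R^{d+1}$ belong to $C^{1,1/2}_{\loc}$ for every $d$. In codimension $k<d$, Jerrard and Pakzad \cite{JP} obtained $C^1$ regularity for $W^{2,p}$ isometric immersions of flat domains when $p \ge \min\{2k,d\}$. These results describe the admissible deformations in the bending theory of plates \cite{FJM}. They are tied to the fact that the gradient is constant along affine subspaces.

In non-Euclidean elasticity the body carries a curved metric, and the bending theories are again posed on $W^{2,2}$ isometric immersions \cite{LeP, KS}. The ambient space may be curved as well. Let $(M,g)$ and $(N,h)$ be connected oriented Riemannian manifolds of dimensions $d$ and $d+1$, with $M$ compact and $N$ complete. Let $\Imm_p(M;N)$, $1<p<\infty$, be the set of maps $u \in W^{1,p}(M;N)$ that have rank $d$ almost everywhere and whose oriented unit normal $\nu_u$ is also of class $W^{1,p}$. The stretching and bending energies are
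\[
E_s(u) := \int_M \dist^p(du, \Ort(g,h)) \, d\vol_g, \qquad E_b(u) := \int_M |\nabla \nu_u|^p \, d\vol_g,
\]
where $\Ort(g,h)$ is the set of linear isometries between the tangent spaces. Building on work of Alpern, Kupferman and Maor \cite{AKM, AKM2}, Ba\c{s}tu\u{g} \cite[Theorem 4.1]{B} proved the following. If, for some $q_0 \in N$,
\begin{equation} \label{eq:sequence}
E_s(u_j) \to 0, \qquad \sup_j E_b(u_j) < \infty, \qquad \sup_j \int_M d_h^p(u_j, q_0) \, d\vol_g < \infty,
\end{equation}
then a subsequence converges in $W^{1,p}$ to a map $u \in \Imm_p(M;N)$ with $du \in \Ort(g,h)$ almost everywhere.

The regularity of this limit is not addressed in \cite{B}. If its shape operator is smooth, then so is $u$ \cite{AKM2}. Under \eqref{eq:sequence}, however, the shape operator is only in $L^p$, and Morrey's embedding yields a continuous tangent plane only for $p>d$. For surfaces of positive curvature in $\R^3$ and $p=2$, Hornung and Vel\v{c}i\'c \cite{HV} proved that the normal is continuous, and then that the immersion is smooth. We know of no earlier $C^1$ result for general metrics with $p<d$. A general metric has no rulings, so the methods of the flat case are not available.

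We show that regularity holds for all metrics and in all dimensions, and we treat higher codimensions at the same time. In summary, we prove:

\begin{theorem*}
Let $(M,g)$ and $(N,h)$ be smooth Riemannian manifolds of dimensions $d$ and $d+k$, where $1 \le k < d$. Let $u : M \to N$ be an isometric immersion of class $W^{2,p}_{\loc}$, $p<\infty$.
\begin{enumerate}
\item If $k=1$ and $p \ge 2$, then $u \in C^{1,\alpha}_{\loc}$ with $\alpha = \dfrac{p-1}{p+d-1}$.
\item If $k \ge 2$, $p \ge k+1$ and $p > \dfrac{d+k-1}{2}$, then $u \in C^{1,\alpha}_{\loc}$ with $\alpha = \dfrac{2p-d-k+1}{2p+d-k+1}$.
\end{enumerate}
Conversely, $u$ need not be $C^1$ if $k=1$ and $p<2$, or if $k \ge 2$ and $p<(d+k-1)/2$.
\end{theorem*}

Theorem \ref{thm:main} contains the corresponding estimate in terms of the bending energy. It implies that for $p \ge 2$ the limits in \eqref{eq:sequence} are $C^{1,\alpha}$ immersions, and that isometric immersions with bounded bending energy form a compact set in $C^1$ (Corollary \ref{co:limits}). In the physical case $d=p=2$, $k=1$, the exponent is $1/3$, and it is optimal.

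For hypersurfaces, the critical exponent is thus the same as in the flat case. In higher codimension curvature changes the answer: the sufficient condition $p \ge 2k$ of \cite{JP} does not involve $d$, whereas on the round sphere the critical exponent grows like $d/2$. Our results determine the critical exponent whenever $k \le 2$ or $d \ge k+3$. The cases that remain open are listed at the end of Section \ref{sec:examples}.

The idea of the proof is easiest to describe for hypersurfaces. Suppose that $u$ folds by an angle $\delta$ across a geodesic segment of length $r$. We show that the fold persists over a distance of order $\delta$ in the other $d-1$ directions. It then costs bending energy of order $(\delta/r)^p r \delta^{d-1}$, which bounds $\delta$ by a power of $r$. To locate the fold without differentiating $u$, we fix a point $x$ and consider the set $K_s$ of vectors $v \in T_xM$ for which the squared distance between $\exp_x(v)$ and $\exp_x(-v)$ is reduced by at most $s^2$ under $u$, where $s = \delta r$. Since $u$ is $1$-Lipschitz, $K_s$ behaves like a convex set, and a fold at $x$ is inherited by the points of $K_s$. The Gauss equation enters once, through a maximum principle, and forces $K_s$ to be large.

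The sets $K_s$ are modelled on the sections in Caffarelli's regularity theory for the Monge--Amp\`ere equation \cite{C}. The quantity $|y-z|^2 - |u(y)-u(z)|^2$ is familiar from Kirszbraun's theorem and from the study of leaves of Lipschitz maps \cite{Ci}. The algebraic part of the maximum principle is Otsuki's lemma \cite{O}.

Section \ref{sec:preliminaries} collects the tools we need. In Section \ref{sec:sections}, we study the sets $K_s$. In Section \ref{sec:regularity}, we state the main theorem and estimate the volume of $K_s$. The proof is completed in Section \ref{sec:proof}, and Section \ref{sec:examples} contains the examples.

\section{Preliminaries} \label{sec:preliminaries}

We first record how the curvature errors in normal coordinates are controlled by areas, which allows us to work in long and thin regions. We then discuss Sobolev isometric immersions and recall two classical lemmas.

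\subsection{Notation}

Throughout, $(M,g)$ and $(N,h)$ are smooth Riemannian manifolds without boundary, of dimensions $d$ and $d+k$, with $1 \le k<d$. For vectors, $\langle \cdot, \cdot \rangle$ and $|\cdot|$ refer to the Euclidean metric, and $|y \wedge z|^2 = |y|^2|z|^2 - \langle y,z\rangle^2$. We write $B_R$ for the closed ball of radius $R$ about the origin, $|G|$ for the Lebesgue measure of a set $G$, and $[y]$ for the unit point mass at $y$. Christoffel symbols are viewed as vector valued bilinear forms $\Gamma^g$ and $\Gamma^h$.

We fix compact sets $X \subset M$ and $Y \subset N$. We choose $R_0 \in (0,1]$ so small that the closed geodesic balls of radius at most $R_0$ centered in $X$ or $Y$ are compact, geodesically convex and contained in normal charts. The positive constants $C$ and $c$ may change from line to line. They depend on $d$, $k$, $p$ and on the metrics near $X$ and $Y$, but never on the immersion or on the center of the chart.

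\subsection{Normal coordinates}

\begin{lemma} \label{lm:normal}
If $R_0$ is small enough, then in normal coordinates centered at a point of $X$ we have, for all $y,z \in B_{R_0}$ and $v \in \R^d$,
\begin{gather}
g_y(y,v) = \langle y,v \rangle, \qquad \big| g_y(v,v) - |v|^2 \big| \le C |y \wedge v|^2, \label{eq:N1} \\
|\Gamma^g_y(v,v)| \le C |y \wedge v| |v|, \qquad |\langle y, \Gamma^g_y(v,v) \rangle| \le C |y \wedge v|^2, \label{eq:N2} \\
\big| d_g(y,z)^2 - |y-z|^2 \big| \le C |y \wedge z|^2. \label{eq:N3}
\end{gather}
The same holds for $h$ in normal coordinates centered at a point of $Y$.
\end{lemma}

\begin{proof}
The identity in \eqref{eq:N1} is the Gauss lemma. Let $v^\perp$ be the component of $v$ orthogonal to $y$. If $T$ is a symmetric bilinear form with $T(y,\cdot)=0$ and $|T| \le C|y|^2$, then $|T(v,v)| \le C|y|^2|v^\perp|^2 = C|y \wedge v|^2$. By the Gauss lemma, this applies to $g_y - \langle \cdot,\cdot \rangle$ and to the radial derivative $\partial_y g := \sum_i y_i \partial_i g$. The first choice gives \eqref{eq:N1}. Differentiating the Gauss lemma in the direction $v$, we find
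\[
\langle y, \Gamma^g_y(v,v) \rangle = g_y(y, \Gamma^g_y(v,v)) = |v|^2 - g_y(v,v) - \tfrac12 (\partial_y g)(v,v),
\]
which gives the second bound in \eqref{eq:N2}. The first one follows from $|\Gamma^g_y| \le C|y|$ and $\Gamma^g_y(y,y)=0$.

The upper bound for $d_g$ in \eqref{eq:N3} follows by applying \eqref{eq:N1} along the straight segment from $y$ to $z$. For the lower bound, let $\gamma : [0,1] \to B_{R_0}$ be the minimizing geodesic from $y$ to $z$, and set $\omega := \max |\gamma \wedge \gamma'|$. By \eqref{eq:N2}, $|\gamma''| \le CR_0\omega$. Hence $|\gamma'(0) - (z-y)| \le CR_0\omega$ and $|(\gamma \wedge \gamma')'| \le CR_0^2\omega$. It follows that $\omega \le |y \wedge z| + CR_0^2 \omega$, so $\omega \le 2|y \wedge z|$ for small $R_0$. Finally, \eqref{eq:N1} gives $|y-z|^2 \le \int_0^1 |\gamma'|^2 \, dt \le d_g(y,z)^2 + C\omega^2$.
\end{proof}

\subsection{Sobolev isometric immersions}

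\begin{definition}
An isometric immersion of class $W^{2,p}_{\loc}$ is a locally Lipschitz map $u : M \to N$ that satisfies $u^*h = g$ almost everywhere and whose coordinate representations belong to $W^{2,p}_{\loc}$.
\end{definition}

Such a map does not increase distances. Its second fundamental form $A$ is defined in coordinates by
\begin{equation} \label{eq:A}
D^2u(v,v') = A(v,v') + Du \, \Gamma^g(v,v') - \Gamma^h(Du\,v, Du\,v').
\end{equation}
We write $|A|$ for its norm with respect to $g$ and $h$. Differentiating $u^*h=g$ shows that, almost everywhere, $A$ takes values in the $k$-dimensional $h$-orthogonal complement of the range of $Du$. If $p \ge 2$, the Gauss equation
\begin{equation} \label{eq:gauss}
h(A(v,v), A(v',v')) - |A(v,v')|_h^2 = \mathrm{Rm}_g(v,v',v',v) - (u^*\mathrm{Rm}_h)(v,v',v',v)
\end{equation}
also holds almost everywhere. Indeed, let $\iota$ be a smooth isometric embedding of $N$ into a Euclidean space and set $U := \iota \circ u$. By mollification, the identity
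\[
\langle \partial_{ii}U, \partial_{jj}U \rangle - |\partial_{ij}U|^2 = \partial_{ij} \langle \partial_i U, \partial_j U \rangle - \tfrac12 \partial_{jj} |\partial_i U|^2 - \tfrac12 \partial_{ii} |\partial_j U|^2
\]
holds in distributions, for derivatives in any two constant directions. As in the smooth case, it yields the Gauss equation for $U$. Subtracting the Gauss equation for $\iota$ gives \eqref{eq:gauss}.

The next lemma connects this class with the space used in \cite{B}. Its proof is a codimension one version of the argument with the Piola identity in \cite{KMS}.

\begin{lemma} \label{lm:piola}
Let $k=1$ and $1<p<\infty$, let $M$ and $N$ be oriented, and let $N$ be complete. If $u \in \Imm_p(M;N)$ and $du \in \Ort(g,h)$ almost everywhere, then $u$ agrees almost everywhere with an isometric immersion of class $W^{2,p}_{\loc}$, and $|\nabla \nu_u| = |A|$.
\end{lemma}

\begin{proof}
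For every $1$-Lipschitz function $\zeta \in C_c^1(N)$, the weak gradient of $\zeta \circ u$ is bounded by $1$. Countably many such functions determine $d_h$, so $u$ has a Lipschitz representative. We may therefore work in a chart $(y^1, \dots, y^{d+1})$ of $N$, in which the components of $\nu_u$ belong to $W^{1,p}_{\loc}$. Since $du$ is an oriented isometry onto $\nu_u^\perp$, we have almost everywhere
\[
*_g du^a = \pm u^* \big( \nu_u \mathbin{\lrcorner} *_h dy^a \big),
\]
with a sign that depends only on $d$. The right-hand side is a sum of terms $\phi \, du^{b_1} \wedge \dots \wedge du^{b_{d-1}}$ with $\phi \in W^{1,p}_{\loc}$. The wedge products are bounded and closed. Hence $\Delta_g u^a \in L^p_{\loc}$, and interior elliptic regularity gives $u \in W^{2,p}_{\loc}$. The last claim follows by differentiating $|\nu_u|_h^2 = 1$ and $h(\nu_u, \partial_i u) = 0$.
\end{proof}

\subsection{Two classical lemmas}

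The first lemma is the maximum principle of Bony \cite{Bo} and Lions \cite{Li}, and the second is due to Otsuki \cite{O}. We include the short proofs.

\begin{lemma} \label{lm:bony}
Let $\Omega \subset \R^n$, $n \ge 2$, be a closed solid ellipsoid, and let $G \in W^{2,n}(\Omega)$ satisfy $\min_\Omega G < \min_{\partial\Omega} G$. Then, for every $\varepsilon>0$, the set where $|DG| \le \varepsilon$ and $D^2G \ge 0$ has positive measure.
\end{lemma}

\begin{proof}
Choose smooth functions $G_j \to G$ in $W^{2,n}$, and hence uniformly, whose first and second derivatives converge almost everywhere. Set $S_j := \{|DG_j| \le \varepsilon, \ D^2G_j \ge 0\}$. We may assume that $\varepsilon$ is small. For large $j$ and $|a| \le \varepsilon$, the function $G_j - \langle a, \cdot \rangle$ then has an interior minimum. Thus $DG_j(S_j) = B_\varepsilon$ and $\int_{S_j} \det D^2G_j \ge |B_\varepsilon|$. The determinants are equi-integrable, so $\liminf |S_j| > 0$. Consequently, the set of points that lie in infinitely many $S_j$ has positive measure.
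\end{proof}

\begin{lemma} \label{lm:otsuki}
Let $A$ be a symmetric bilinear map from a $(k+1)$-dimensional inner product space to $\R^k$, and let $\Lambda \ge 0$. Assume that $\langle A(v,v), A(v',v') \rangle - |A(v,v')|^2 \le \Lambda$ for all unit vectors $v,v'$. Then $|A(v,v)|^2 \le \Lambda$ for some unit vector $v$.
\end{lemma}

\begin{proof}
Let $v$ minimize $|A(v,v)|$ on the unit sphere, and assume $A(v,v) \ne 0$. For dimensional reasons there is a unit vector $v'$ with $A(v,v')=0$. The first order condition $\langle A(v,v), A(v,v') \rangle = |A(v,v)|^2 \langle v,v' \rangle$ shows that $v' \perp v$. The second order condition along $\cos t \, v + \sin t \, v'$ gives $|A(v,v)|^2 \le \langle A(v,v), A(v',v') \rangle \le \Lambda$.
\end{proof}

\section{The sections of an isometric immersion} \label{sec:sections}

Let $u$ be an isometric immersion of class $W^{2,p}_{\loc}$ with $p \ge k+1$. Fix $x \in X$ with $u(x) \in Y$, and use normal coordinates centered at $x$ and at $u(x)$. Then $u(0)=0$ and $|u(y)| \le |y|$. We work in a ball $B_R$ with $R \le R_0$. The radius $R$ will be reduced finitely many times, independently of $u$ and $x$. The constants in this section do not depend on $R$.

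For $y,z \in B_R$, we define the chord defect
\[
Q(y,z) := |y-z|^2 - |u(y)-u(z)|^2, \qquad f(y) := Q(0,y) \ge 0.
\]
Expanding the squares gives
\begin{equation} \label{eq:expand}
Q(y,z) = f(y) + f(z) - 2\langle y,z \rangle + 2 \langle u(y), u(z) \rangle.
\end{equation}
Between flat spaces, $Q$ is nonnegative. In general we have the following substitute.

\begin{lemma} \label{lm:positive}
If $R$ is small enough, then for all $y,z \in B_R$,
\[
Q(y,z) + C_0 |y \wedge z|^2 + \tfrac{1}{10} (f(y)+f(z)) \ge 0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:expand},
\[
|u(y) \wedge u(z)|^2 \le |y|^2|z|^2 - \langle u(y),u(z) \rangle^2 \le |y \wedge z|^2 + R^2 |Q(y,z) - f(y) - f(z)|.
\]
Since $d_h(u(y),u(z)) \le d_g(y,z)$, the estimate \eqref{eq:N3} for both metrics yields
\[
-Q(y,z) \le C|y \wedge z|^2 + CR^2 \big( |Q(y,z)| + f(y) + f(z) \big).
\]
If $Q(y,z)<0$, we absorb the term with $|Q(y,z)|$. Otherwise there is nothing to prove.
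\end{proof}

\begin{definition}
For $v \in B_R$ and $s>0$, we set
\[
\Phi(v) := |v| \big( 2|v| - d_h(u(v),u(-v)) \big), \qquad K_s := \{ v \in B_R : \Phi(v) \le s^2 \}.
\]
We call $K_s$ the section of $u$ at $x$ of size $s$.
\end{definition}

The function $\Phi$ is continuous and even, and $0 \le \Phi(v) \le 2|v|^2$.

\begin{lemma} \label{lm:Phi}
If $R$ is small enough, then for $v \in B_R$ and $t \in [0,1]$,
\begin{gather}
\Phi(tv) \le t \, \Phi(v), \label{eq:scaling} \\
c\,\Phi(v) \le f(v) + f(-v) + |u(v)+u(-v)|^2 \le C\,\Phi(v). \label{eq:equivalence}
\end{gather}
\end{lemma}

\begin{proof}
The first claim follows from $d_h(u(v),u(-v)) \le d_h(u(tv),u(-tv)) + 2(1-t)|v|$. For the second, the parallelogram law gives
\[
Q(v,-v) = 2f(v) + 2f(-v) + |u(v)+u(-v)|^2.
\]
The number $4|v|^2 - d_h(u(v),u(-v))^2$ lies between $2\Phi(v)$ and $4\Phi(v)$. By \eqref{eq:N3}, it differs from $Q(v,-v)$ by at most
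\[
C|u(v) \wedge u(-v)|^2 \le CR^2 |u(v)+u(-v)|^2 \le \tfrac12 Q(v,-v). \qedhere
\]
\end{proof}

In particular, $K_s$ is compact, symmetric and star-shaped. Moreover, $\Phi(v) \le Cs^2$ with $C \ge 1$ implies $v/C \in K_s$.

\subsection{Convexity and translation}

\begin{definition}
A set $Z \subset B_R$ is $s$-thin if $|y \wedge z| \le s$ for all $y,z \in Z$. A probability measure $\mu$ is $s$-balanced if its support is $s$-thin and
\[
\int y \, d\mu = 0, \qquad \int f \, d\mu \le s^2, \qquad \Big| \int u \, d\mu \Big| \le s.
\]
\end{definition}

The convex hull of an $s$-thin set is $s$-thin. The following lemma is our means of producing points of $K_s$.

\begin{lemma} \label{lm:barycenter}
Let $\mu$ be $s$-balanced, and let $\mu_+$ be a probability measure with $\frac12 \mu \le \mu_+ \le \frac32 \mu$. Then the barycenter $v$ of $\mu_+$ satisfies $\Phi(v) \le Cs^2$.
\end{lemma}

\begin{proof}
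The probability measure $\mu_- := 2\mu - \mu_+$ satisfies the same bounds as $\mu_+$ and has barycenter $-v$. Set
\[
\bar u := \int u \, d\mu, \qquad \bar u_\pm := \int u \, d\mu_\pm, \qquad S := f(v)+f(-v).
\]
By Lemma \ref{lm:positive}, the function $\tilde Q(y,z) := Q(y,z) + C_0s^2 + \frac{1}{10}(f(y)+f(z))$ is nonnegative for $y,z$ in the convex hull of the support of $\mu$. This convex hull contains $\pm v$. By \eqref{eq:expand},
\[
\iint Q \, d\mu \, d\mu = 2\int f \, d\mu + 2|\bar u|^2 \le 4s^2,
\]
and therefore
\[
V_\pm := \frac12 \iint Q \, d\mu_\pm \, d\mu_\pm \le \frac98 \iint \tilde Q \, d\mu \, d\mu \le Cs^2.
\]
The usual formula for the variance gives $\int Q(\pm v, z) \, d\mu_\pm(z) = V_\pm - |u(\pm v) - \bar u_\pm|^2$. Hence
\begin{equation} \label{eq:variance}
|u(\pm v) - \bar u_\pm|^2 + \int \tilde Q(\pm v,z) \, d\mu_\pm(z) \le Cs^2 + \tfrac{1}{10} f(\pm v),
\end{equation}
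and both terms on the left are nonnegative. Since $\bar u_+ + \bar u_- = 2\bar u$, the bound for the first term yields
\begin{equation} \label{eq:midpoint}
|u(v)+u(-v)|^2 \le Cs^2 + \tfrac{3}{10} S.
\end{equation}
Since $\mu \le 2\mu_\pm$, the bound for the second term and \eqref{eq:expand} yield
\[
S + 2\langle u(v)+u(-v), \bar u \rangle \le \int \big( Q(v,z) + Q(-v,z) \big) \, d\mu(z) \le Cs^2 + \tfrac{2}{10} S.
\]
Combining this with \eqref{eq:midpoint} and $|\bar u| \le s$, we get $S \le Cs^2 + \frac12 S$. The claim now follows from \eqref{eq:midpoint} and \eqref{eq:equivalence}.
\end{proof}

\begin{corollary} \label{co:convex}
If $v_0, \dots, v_k \in K_s$ form an $s$-thin set, then $c \sum_i t_i v_i \in K_s$ for all $t_i \in [-1,1]$.
\end{corollary}

\begin{proof}
By \eqref{eq:equivalence}, the measure $\mu := \frac{1}{2(k+1)} \sum_i ([v_i] + [-v_i])$ is $Cs$-balanced. Multiplying the weight of $[\pm v_i]$ by $1 \pm t_i/2$, we obtain a probability measure with barycenter $\frac{1}{2(k+1)} \sum_i t_iv_i$. We conclude by Lemma \ref{lm:barycenter} and \eqref{eq:scaling}.
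\end{proof}

Next we show that a chord with small defect can be translated to the origin within a section.

\begin{lemma} \label{lm:translation}
Let $2z \in K_s$, $|z|+|w| \le R$ and $|z \wedge w| \le s$. If $Q(z+w,z-w) \le s^2$, then $\Phi(w/4) \le C_1 s^2$.
\end{lemma}

\begin{proof}
The points $\pm z$, $2z$, $z \pm w$ form a $2s$-thin set. By Lemma \ref{lm:Phi}, the numbers $f(\pm z)$, $f(2z)$ and $|u(z)+u(-z)|^2$ are at most $Cs^2$. Set
\[
S := f(z+w)+f(z-w), \qquad \bar u := \tfrac12 (u(z+w)+u(z-w)).
\]
For every $y \in B_R$, the parallelogram law gives
\begin{equation} \label{eq:parallelogram}
Q(y,z+w) + Q(y,z-w) = 2 \big( |y-z|^2 - |u(y) - \bar u|^2 \big) + \tfrac12 Q(z+w,z-w).
\end{equation}
For $y=z$ and $y=2z$, the left-hand side is at least $-Cs^2 - S/10$ by Lemma \ref{lm:positive}. Therefore,
\[
|u(z)-\bar u|^2 \le Cs^2 + S/20, \qquad |u(2z) - \bar u|^2 \le |z|^2 + Cs^2 + S/20.
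\]
On the other hand,
\[
|\bar u|^2 + |u(2z)-\bar u|^2 \ge \tfrac12 |u(2z)|^2 = 2|z|^2 - \tfrac12 f(2z).
\]
Thus $|z|^2 - |\bar u|^2 \le Cs^2 + S/20$. Taking $y=0$ in \eqref{eq:parallelogram}, we obtain $S \le Cs^2 + S/10$. Hence $S \le Cs^2$ and $|u(z)-\bar u| \le Cs$. This shows that
\[
\mu := \tfrac14 [z+w] + \tfrac14 [z-w] + \tfrac12 [-z]
\]
is $Cs$-balanced. We apply Lemma \ref{lm:barycenter} to $\mu_+ := \frac38 [z+w] + \frac18 [z-w] + \frac12 [-z]$, whose barycenter is $w/4$.
\end{proof}

\subsection{Sections are not contained in small thin ellipsoids}

So far we have used only that $u$ does not increase distances. The second derivatives and the codimension enter in the next theorem.

\begin{theorem} \label{thm:alexandrov}
If $R$ is small enough, there is $c_0 \in (0,1)$ with the following property. Let $P \subset \R^d$ be a linear subspace of dimension $k+1$ and let $q$ be a positive definite quadratic form on $P$. If the ellipsoid $\Omega := \{y \in P : q(y) \le 1\}$ is $s$-thin and contained in $B_{R/2}$, then $K_s \cap P \not\subset c_0\Omega$.
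\end{theorem}

\begin{proof}
We write $\partial\Omega$ for the boundary of $\Omega$ in $P$. For $\xi \in \R^{d+k}$ with $|\xi| \le s$ and a linear function $\ell$ on $\R^d$, we consider
\[
F(y) := f(y) + 2\langle \xi, u(y) \rangle + \ell(y).
\]
In Steps 1 to 3 we prove, with a constant independent of $\xi$ and $\ell$, that
\begin{equation} \label{eq:claim}
\min_{\partial\Omega} F \le Cs^2.
\end{equation}

\underline{Step 1:} We may assume that $b := \min_{\partial\Omega} F > s^2$. Set $m := b - \min_\Omega F$. Since $F(0)=0$, we have $m \ge b > s^2$, and it suffices to show that $m \le Cs^2$. Note also that $\min_\Omega F > -m$.

The function $F - \frac m2 q$ is at least $b - m/2$ on $\partial\Omega$, and its minimum on $\Omega$ is at most $b-m$. Hence, for all small $a \in P^\perp$, the function $F(a + \cdot) - \frac m2 q$ does not attain its minimum over $\Omega$ on $\partial\Omega$. By Fubini's theorem, we can choose $a$ arbitrarily small such that the restriction of $u$ to $a+\Omega$ is in $W^{2,p}$, with derivatives given by the restrictions of $Du$ and $D^2u$. We can also require that $u^*h=g$, the normality of $A$ and \eqref{eq:gauss} hold almost everywhere on $a+\Omega$. (If $P=\R^d$, we take $a=0$.)

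Since $p \ge k+1$, Lemma \ref{lm:bony} provides a point $y \in a+\Omega$ at which these identities hold and
\begin{equation} \label{eq:hessian}
DF(y)(y-a) \le m\,q(y-a) + \tfrac m2, \qquad D^2F(y)(v,v) \ge m\,q(v) \quad \text{for all } v \in P.
\end{equation}
The function $F$ is Lipschitz. Thus, if $a$ is small enough, we also have
\begin{equation} \label{eq:contact}
DF(y)y \le 2m, \qquad F(y) \ge -m, \qquad |y \wedge v| \le 2s \quad \text{for all } v \in \Omega.
\end{equation}
In Steps 2 and 3, all quantities are evaluated at $y$.

\underline{Step 2:} Set $W := u - Du\,y$. By the Gauss lemma for both metrics and by $u^*h=g$,
\[
|W|_h^2 = |u|^2 - 2\langle u, Du\,y \rangle + |y|^2 = Df\,y - f.
\]
The linear function $\ell$ does not contribute to $DF\,y - F$, so \eqref{eq:contact} gives
\[
|W|_h^2 - 2\langle \xi, W \rangle = DF\,y - F \le 3m.
\]
Since $|\xi| \le s \le \sqrt m$, we conclude that
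\begin{equation} \label{eq:W}
|W| \le C\sqrt m.
\end{equation}

\underline{Step 3:} Let $v \in \partial\Omega$, and set $w := Du\,v$ and $\omega := s + R\sqrt m$. By \eqref{eq:contact} and \eqref{eq:W},
\[
|y \wedge v| \le 2s \le 2\omega, \qquad |u \wedge w| \le |W||w| + |Du\,y \wedge Du\,v| \le C\omega.
\]
Using \eqref{eq:A}, we compute
\[
\tfrac12 D^2F(v,v) = |v|^2 - |w|^2 + \langle u-\xi, \Gamma^h(w,w) \rangle - \langle u-\xi, Du\,\Gamma^g(v,v) \rangle - \langle u-\xi, A(v,v) \rangle.
\]
We estimate the terms in turn. Since $g(v,v) = h(w,w)$, \eqref{eq:N1} gives $|v|^2 - |w|^2 \le C\omega^2$. By \eqref{eq:N2},
\[
|\langle u-\xi, \Gamma^h(w,w) \rangle| \le C\omega^2 + Cs\omega R \le C\omega^2.
\]
The Gauss lemma gives
\[
\langle u, Du\,\Gamma^g(v,v) \rangle = h(u, Du\,\Gamma^g(v,v)) = h(W, Du\,\Gamma^g(v,v)) + \langle y, \Gamma^g(v,v) \rangle.
\]
Hence, by \eqref{eq:N2} and \eqref{eq:W},
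\[
|\langle u-\xi, Du\,\Gamma^g(v,v) \rangle| \le C\sqrt m \, sR + Cs^2 \le C\omega^2.
\]
Finally, $A(v,v)$ is $h$-orthogonal to $Du\,y$, so $\langle u, A(v,v) \rangle = h(W, A(v,v))$. The last term is therefore bounded by $C\sqrt m \, |A(v,v)|_h$. Together with \eqref{eq:hessian}, these bounds yield
\[
m \le C\sqrt m \, |A(v,v)|_h + Cs^2 + CR^2m.
\]
If $R$ is small enough, it follows that
\begin{equation} \label{eq:large}
m \le C|A(v,v)|_h^2 + Cs^2 \quad \text{for all } v \in \partial\Omega.
\end{equation}
For $v,v' \in \partial\Omega$, the right-hand side of the Gauss equation \eqref{eq:gauss} is at most $C|v \wedge v'|^2 \le Cs^2$. We apply Lemma \ref{lm:otsuki} on $P$ with the inner product defined by $q$. This gives $v \in \partial\Omega$ with $|A(v,v)|_h^2 \le Cs^2$. By \eqref{eq:large}, we get $m \le Cs^2$, which proves \eqref{eq:claim}.

\underline{Step 4:} The expression $\int F \, d\mu$ is affine in $(\xi,\ell)$, and it is affine and continuous on the compact convex set of probability measures $\mu$ on $\partial\Omega$. By \eqref{eq:claim} and the minimax theorem \cite{Si}, there is a single $\mu$ such that $\int F \, d\mu \le Cs^2$ for all $\ell$ and all $|\xi| \le s$. Since $\ell$ is arbitrary, $\mu$ has barycenter $0$. Optimizing in $\xi$, we obtain
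\[
\int f \, d\mu + 2s \Big| \int u \, d\mu \Big| \le Cs^2.
\]
As $f \ge 0$, the measure $\mu$ is $Cs$-balanced.

Write $q = \sum_{i=0}^k \lambda_i^2$ with linear functions $\lambda_i$. Since $q=1$ on $\partial\Omega$, one of them, say $\lambda$, satisfies $\int \lambda^2 \, d\mu \ge 1/(k+1)$. Let $v \in P$ be the barycenter of the probability measure $(1+\lambda/2)\mu$. Then $\sqrt{q(v)} \ge \lambda(v) \ge 1/(2k+2)$, and Lemma \ref{lm:barycenter} gives $\Phi(v) \le Cs^2$. Thus $v/C \in K_s$, and $v/C \notin c_0\Omega$ if $c_0$ is small enough.
\end{proof}

From now on $R$ is fixed, and the constants may depend on it.

\section{H\"older regularity} \label{sec:regularity}

We set
\[
\sigma := d-1 \quad \text{if } k=1, \qquad \sigma := \frac{d-k+1}{2} \quad \text{if } k \ge 2.
\]
Our main result says that Morrey's embedding holds for isometric immersions with $p$ replaced by $p+\sigma$. To measure H\"older norms, we fix a smooth isometric embedding $\iota$ of $N$ into a Euclidean space and a locally finite atlas of $M$.

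\begin{theorem} \label{thm:main}
Let $1 \le k<d$ and $k+1 \le p < \infty$, and assume that $p+\sigma>d$. Set
\[
\alpha := 1 - \frac{d}{p+\sigma}.
\]
Then every isometric immersion $u : M \to N$ of class $W^{2,p}_{\loc}$ belongs to $C^{1,\alpha}_{\loc}$. Moreover, let $M' \Subset M'' \Subset M$ be open and let $Y \subset N$ be compact. If $u(M'') \subset Y$, then
\begin{equation} \label{eq:main}
\|\iota \circ u\|_{C^{1,\alpha}(M')} \le C \Big( 1 + \int_{M''} |A|^p \, d\vol_g \Big)^{\frac{1}{p+\sigma}},
\end{equation}
where $C$ does not depend on $u$.
\end{theorem}

The condition $p+\sigma>d$ is automatic for $k=1$, and it means $p>(d+k-1)/2$ for $k \ge 2$. Taking the trace of \eqref{eq:gauss} shows that $|A|^2 \le |\operatorname{tr} A|^2 + C$. Thus $A$ may be replaced in \eqref{eq:main} by the mean curvature vector. Before turning to the proof, we draw the consequences for the problem in the introduction.

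\begin{corollary} \label{co:limits}
Let $k=1$ and $2 \le p<\infty$. Let $M$ and $N$ be connected and oriented, with $M$ compact and $N$ complete.
\begin{enumerate}
\item Every sequence in $\Imm_p(M;N)$ satisfying \eqref{eq:sequence} has a subsequence that converges in $W^{1,p}$ to an isometric immersion of class $C^{1,\alpha}$, where $\alpha = (p-1)/(p+d-1)$. In particular, no such sequence exists unless $M$ admits a $C^1$ immersion into $N$.
\item Let $\Lambda>0$ and let $Y_0 \subset N$ be compact. The set of isometric immersions $u \in \Imm_p(M;N)$ with $E_b(u) \le \Lambda$ and $u(M) \cap Y_0 \neq \emptyset$ is compact in $C^1(M;N)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim follows from \cite[Theorem 4.1]{B}, as stated in the introduction, together with Lemma \ref{lm:piola} and Theorem \ref{thm:main}. In the second claim, all images lie in one compact set, since the maps are $1$-Lipschitz. By Lemma \ref{lm:piola}, \eqref{eq:A} and \eqref{eq:main}, the maps are bounded in $W^{2,p}$ and in $C^{1,\alpha}$. Every sequence therefore has a subsequence converging in $C^1$ and weakly in $W^{2,p}$. The limit is isometric, and $\int_M |A|^p \, d\vol_g$ is lower semicontinuous under this convergence.
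\end{proof}

The exponent $\sigma$ comes from the following volume estimate. We keep the setting of Section \ref{sec:sections}.

\begin{proposition} \label{pr:volume}
Let $r,s>0$, and set $\delta := s/r$ and $\rho := R\delta/4$. Assume that $\delta \le 2$ and $r \le \rho$, that $B_r \subset K_s$, and that $K_s \cap \R e = [-r,r]e$ for some unit vector $e$. Then $G := K_s \cap B_\rho$ satisfies
\[
|G| \ge c \, r^{d-\sigma} \delta^\sigma.
\]
\end{proposition}

\begin{proof}
Note that $\rho \le R/2$ and $r^2 \le r\rho \le s$. Let $P \subset \R^d$ be a subspace of dimension $k+1$. We first claim that there are $v,v' \in G \cap P$ with
\begin{equation} \label{eq:pair}
cs \le |v \wedge v'| \le s.
\end{equation}
Among all $s$-thin tuples $(v_0, \dots, v_k)$ in $G \cap P$, choose one that spans the largest volume. This volume is positive, since $B_r \subset G$. Set $T := 2\sqrt{k+1}/c_0$ and $\varepsilon := 1/((k+1)T^2)$, and suppose that
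\[
|v_i| \le \varepsilon\rho, \qquad |v_i \wedge v_j| \le \varepsilon s \quad \text{for all } i,j.
\]
Then the ellipsoid $\{\sum_i t_iv_i : |t| \le T\}$ is $s$-thin and contained in $B_\rho$. Theorem \ref{thm:alexandrov} gives a vector $v = \sum_i t_iv_i \in K_s$ with $|t|>2\sqrt{k+1}$. As $K_s$ is star-shaped, we may rescale $v$ so that $\max_i |t_i| = 2$. Then $|v| \le \rho$ and $|v \wedge v_j| \le s$ for all $j$. Replacing a vector $v_i$ with $|t_i|=2$ by $v$ doubles the volume, which is a contradiction.

Hence either $|v_i \wedge v_j| > \varepsilon s$ for some $i,j$, which gives \eqref{eq:pair}, or $|v_i| > \varepsilon\rho$ for some $i$. In the second case, we take $v := v_i$ and a vector $v' \in P$ of length $r$ orthogonal to $v$. This proves the claim.

We label the two vectors so that $|v| \ge |v'|$. Then $|v| \ge c\sqrt s$. Let $e_2, \dots, e_k \in P$ be orthonormal and orthogonal to $v$ and $v'$. The vectors $v, v', re_2, \dots, re_k$ lie in $G$ and form an $s$-thin set. By Corollary \ref{co:convex}, $G \cap P$ contains a parallelepiped $\Pi$, centered at the origin, such that
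\[
\mathcal H^{k+1}(\Pi) \ge c \, r^{k-1}s, \qquad \max_{y \in \Pi} |y| \ge c\sqrt s.
\]
If a linear function attains its maximum over $\Pi$ at $y_*$, then it is at least half of that maximum on $\frac34 y_* + \frac14 \Pi \subset \Pi$. Therefore,
\[
\int_{G \cap P} |y|^{d-k-1} \, d\mathcal H^{k+1}(y) \ge c \, r^{k-1} s^{(d-k+1)/2}.
\]
By polar coordinates, the average of the left-hand side over all $P$ is a constant multiple of $|G|$. For $k \ge 2$, the right-hand side equals $c\,r^{d-\sigma}\delta^\sigma$, and we are done.

For $k=1$, we use only the planes $P_\eta := \lspan(e,\eta)$, where $\eta$ is a unit vector orthogonal to $e$. The longest chord of the parallelogram $\Pi \subset K_s \cap P_\eta$ parallel to $e$ is the one through the origin. Its length is at most $2r$. Since the area of $\Pi$ is at least $cs$, we have $\max_{y \in \Pi} \langle y,\eta \rangle \ge c\delta$. Cylindrical coordinates around $\R e$ now give
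\[
|G| = \frac12 \int_{S^{d-2}} \int_{G \cap P_\eta} |\langle y,\eta \rangle|^{d-2} \, d\mathcal H^2(y) \, d\eta \ge c \, s \, \delta^{d-2} = c \, r \delta^{d-1}. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

It suffices to prove \eqref{eq:main}. Choose a compact set $X \subset M''$ whose interior contains $\overline{M'}$, and take $R_0$ so small that the closed $R_0$-neighborhood of $X$ lies in $M''$. Set
\[
\mathcal E := 1 + \int_{M''} |A|^p \, d\vol_g.
\]
We fix $x \in X$ and use the notation of Section \ref{sec:sections}. In Steps 1 to 3 we show that
\begin{equation} \label{eq:decay}
\max_{B_r} \Phi \le C \mathcal E^{\frac{2}{p+\sigma}} r^{2+2\alpha} \quad \text{for all } r \in (0,R].
\end{equation}
In Step 4 we deduce the H\"older estimate.

\underline{Step 1:} Fix $r$, define $s \ge 0$ by $s^2 := \max_{B_r} \Phi$, and set $\delta := s/r$. Then $\delta \le 2$. Set $\Lambda := 4C_1+4$, where $C_1$ is the constant in Lemma \ref{lm:translation}. Let $L \ge 4\Lambda/R$ be a large constant and $\theta \le 1/\Lambda$ a small one, both to be fixed in Step 2.

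If $\delta \le Lr$, then \eqref{eq:decay} holds, because $\alpha<1$. We therefore assume $\delta>Lr$. With $\rho := R\delta/4$, we then have $\Lambda r \le \rho \le R/2$. By \eqref{eq:scaling}, the maximum $s^2$ is attained at a point $re$ with $|e|=1$, and
\begin{equation} \label{eq:growth}
\Phi(tre) \ge ts^2 \quad \text{for } 1 \le t \le R/r.
\end{equation}
In particular, $B_r \subset K_s$ and $K_s \cap \R e = [-r,r]e$. Hence Proposition \ref{pr:volume} applies to $G := K_s \cap B_\rho$.

Set $w := \Lambda re$ and let $z \in \theta G$. Then $2z \in K_s$, $|z|+|w| \le R$ and $|z \wedge w| \le \rho r \le s$. By \eqref{eq:growth}, we have $\Phi(w/4) > C_1s^2$. Lemma \ref{lm:translation} therefore shows that
\begin{equation} \label{eq:fold}
Q(z+w,z-w) > s^2 \quad \text{for all } z \in \theta G.
\end{equation}

\underline{Step 2:} Let $I := [-\Lambda r, \Lambda r]$. For almost every $z \in \theta G$, the curve $\gamma(t) := u(z+te)$ belongs to $W^{2,p}(I)$. By \eqref{eq:N1} and \eqref{eq:A}, it satisfies
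\[
1 - |\gamma'|^2 \le C(|z|+\Lambda r)^2, \qquad |\gamma''(t)| \le C \big( 1 + |A|(z+te) \big).
\]
If $\tau$ denotes the mean of $\gamma'$ over $I$, then
\[
Q(z+w,z-w) = |I|^2 (1-|\tau|^2) = |I| \int_I \big( 1 - |\gamma'|^2 + |\gamma'-\tau|^2 \big) \, dt.
\]
Since $|\gamma'-\tau| \le \int_I |\gamma''| \, dt$, we obtain from \eqref{eq:fold} that
\[
\delta \le C\Lambda \Big( |z| + \Lambda r + \int_I |A|(z+te) \, dt \Big),
\]
where $C$ does not depend on $\theta$ or $L$. We have $|z| \le \theta\delta$ and $r \le \delta/L$. We now fix $\theta$ small and $L$ large so that the first two terms can be absorbed. H\"older's inequality then gives
\begin{equation} \label{eq:line}
\delta^p \le C r^{p-1} \int_I |A|^p(z+te) \, dt \quad \text{for a.e. } z \in \theta G.
\end{equation}

\underline{Step 3:} Integrating \eqref{eq:line} over $\theta G$ and using Fubini's theorem, we find
\[
\delta^p |G| \le C r^p \int_{B_R} |A|^p \, dy \le C r^p \mathcal E.
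\]
By Proposition \ref{pr:volume}, it follows that $\delta^{p+\sigma} \le C \mathcal E r^{p+\sigma-d}$. This is \eqref{eq:decay}.

\underline{Step 4:} By \eqref{eq:equivalence} and \eqref{eq:decay}, we have in normal coordinates
\[
|u(v)+u(-v)| \le C \mathcal E^{\frac{1}{p+\sigma}} |v|^{1+\alpha} \quad \text{for all } v \in B_R.
\]
Set $U := \iota \circ u$. The maps $\iota \circ \exp_{u(x)}$ are uniformly bounded in $C^2$, so
\[
|U(\exp_x v) + U(\exp_x(-v)) - 2U(x)| \le C \mathcal E^{\frac{1}{p+\sigma}} |v|^{1+\alpha}.
\]
In a fixed chart of $M$, we have $\exp_x(\pm v) = x \pm v + O(|v|^2)$. Since $U$ is $1$-Lipschitz, the same bound holds for $|U(x+v)+U(x-v)-2U(x)|$, uniformly for $x \in X$ in compact subsets of the chart and for small $v$. The bound is preserved if we multiply $U$ by a smooth cut-off function. For $0<\alpha<1$, such a bound on second differences characterizes $C^{1,\alpha}$, with equivalence of norms \cite[Chapter V, \S4]{St}. This proves \eqref{eq:main}. \qed

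\section{Sharpness} \label{sec:examples}

The maps below are Lipschitz, and they are $C^2$ outside a point or an affine subspace of codimension at least two. Their membership in $W^{2,p}$ thus follows from the integrability of the classical second derivatives.

Composing the inclusion of the sphere with an isometric immersion of a flat domain is a classical way of immersing spheres (see \cite{DT}). We apply it to a cone whose vertex lies on the sphere.

\begin{proposition} \label{pr:sphere}
Let $2 \le k<d$. There is an isometric immersion of the round sphere $S^d$ into $\R^{d+k}$ that belongs to $W^{2,p}$ for all $p<(d+k-1)/2$ and is not $C^1$.
\end{proposition}

\begin{proof}
Set $n := k-1$. The map $\gamma : \R^n \to \mathbb C^n$ with components $\gamma_j(\eta) := n^{-1/2} e^{i\sqrt n \, \eta_j}$ is an isometric immersion, and $|\gamma|=1$. For $(y,t) \in \R^n \times [0,\infty)$ different from the origin, define
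\[
\lambda := \tfrac12 \Big( t + \sqrt{t^2+2|y|^2} \Big), \qquad \Psi(y,t) := \big( \lambda \gamma(y/\lambda), \ \lambda - t \big) \in \R^{2n+1}.
\]
The map $\Psi$ is smooth and positively homogeneous of degree one, and we set $\Psi(0) := 0$. With $\eta := y/\lambda$, we have $2(\lambda-t) = \lambda|\eta|^2$. Hence
\[
|dy|^2 = \lambda^2|d\eta|^2 + d\lambda \, d(\lambda|\eta|^2) = \lambda^2|d\eta|^2 + 2\,d\lambda \, (d\lambda - dt),
\]
and therefore
\[
|d\Psi|^2 = d\lambda^2 + \lambda^2|d\eta|^2 + (d\lambda-dt)^2 = |dy|^2 + dt^2.
\]
So $\Psi$ is isometric.

Realize $S^d$ as the set of $(y,t,z) \in \R^n \times \R \times \R^{d-n}$ with $|y|^2+(t-1)^2+|z|^2=1$, and set
\[
u(y,t,z) := (\Psi(y,t), z) \in \R^{d+k}.
\]
This map is smooth and isometric away from the origin. Near the origin we use $(y,z)$ as coordinates. Since $2t = |y|^2+|z|^2+t^2$, we have $|D^2u| \le C/(|y|+|z|^2)$. The $p$-th power of this function is integrable near the origin if $p < n + (d-n)/2 = (d+k-1)/2$.

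Finally, fix $(y,z) \ne 0$. Along the curve $(\varepsilon^2 y, \varepsilon z)$, the derivative with respect to $y$ of the component $\lambda-t$ of $u$ tends to
\[
\frac{y}{\sqrt{|z|^4/4 + 2|y|^2}} \quad \text{as } \varepsilon \to 0.
\]
The limit depends on $(y,z)$, so $u$ is not $C^1$.
\end{proof}

The condition $p \ge k+1$ is related to the existence of flat cones. The example for $k=1$ below is standard \cite{LP}. For $k=2$ we use an equivariant construction, in the spirit of the isometric immersions $S^2 \to S^4$ of Ferus and Pinkall \cite{FP}.

\begin{proposition} \label{pr:cones}
Let $k \in \{1,2\}$ and $d>k$. There is an isometric immersion of $\R^d$ into $\R^{d+k}$ that belongs to $W^{2,p}_{\loc}$ for all $p<k+1$ and is not $C^1$.
\end{proposition}

\begin{proof}
It suffices to find a nonlinear map $\Psi : \R^{k+1} \to \R^{2k+1}$ that is positively homogeneous of degree one, and is $C^2$ and isometric away from the origin. Its product with the identity of $\R^{d-k-1}$ then has the required properties. For $k=1$, take $\Psi(\varrho e^{i\vartheta}) := \frac{\varrho}{2}(e^{2i\vartheta}, \sqrt3)$.

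For $k=2$, write points of $\R^3$ as $(\zeta,t)$ with $\zeta = \varrho e^{i\vartheta}$. Given a function $\psi$ of $x := t/\varrho$, set
\[
\Psi(\zeta,t) := \Big( \varrho e^{i\vartheta} \cos\psi, \ \tfrac12 \varrho e^{2i\vartheta} \sin\psi, \ \sqrt{t^2 + \tfrac34 \varrho^2 \sin^2\psi} \Big).
\]
Then $|\Psi|^2 = \varrho^2+t^2$, and $\partial_\vartheta \Psi$ has length $\varrho$ and is orthogonal to $\partial_t\Psi$. By homogeneity, $\Psi$ is isometric for $\varrho>0$ as soon as $|\partial_t\Psi|=1$. A computation shows that this holds if $\psi' = -\kappa(x,\psi) \sin\psi$, where $\kappa$ is the positive root of
\[
\Theta\kappa^2 - \tfrac32 x \kappa \cos\psi - \tfrac34 = 0, \qquad \Theta := \big( \sin^2\psi + \tfrac14\cos^2\psi \big) \big( x^2 + \tfrac34 \sin^2\psi \big) + \tfrac{9}{16} \sin^2\psi \cos^2\psi.
\]
The function $\kappa$ is smooth except where $x = \sin\psi = 0$. The solution with $\psi(0)=\pi/2$ is global and decreasing, takes values in $(0,\pi)$, and satisfies $\psi(-x) = \pi - \psi(x)$.

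For $x \ge 1$, the product $x\kappa$ is a smooth positive function of $(x^{-2},\psi) \in [0,1] \times [0,\pi/2]$, and its value at $(0,0)$ is $3+2\sqrt3>6$. It follows that $\psi \to 0$ as $x \to \infty$, and then that $\psi$, $x\psi'$ and $x^2\psi''$ are $O(x^{-6})$. Near a point with $\varrho=0$ and $t \ne 0$, the difference between $\Psi$ and $(\sgn(t)\,\zeta, 0, |t|)$ therefore vanishes on the axis together with its first two derivatives. Thus $\Psi$ is $C^2$ away from the origin. It is not linear, since $\Psi(0,t) = (0,0,|t|)$.
\end{proof}

The last example uses Bianchi's representation of flat surfaces in $S^3$ as products of two curves.

\begin{proposition} \label{pr:exponent}
Let $p \ge 2$ and $\alpha' > (p-1)/(p+1)$. There is a $W^{2,p}$ isometric immersion of a flat disc into $S^3$ that is not in $C^{1,\alpha'}_{\loc}$.
\end{proposition}

\begin{proof}
Choose $0<\beta<2/(p-1)$ with $1/(1+\beta)<\alpha'$. We identify $S^3$ with the unit quaternions and $\R^2$ with $\lspan(\mathbf i, \mathbf j)$. For small $x$ and $y$, set
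\[
Z(x,y) := \mathbf i \, (\phi(x)+\phi(y)) + \mathbf j \, (\chi(x)-\chi(y)), \qquad \phi(x) := \int_0^x \cos |t|^\beta \, dt, \quad \chi(x) := \int_0^x \sin |t|^\beta \, dt.
\]
Since $\phi$ and $\chi$ are strictly increasing, $Z$ is a homeomorphism onto a neighborhood of $0$. Its Jacobian is $-\sin(|x|^\beta+|y|^\beta)$, which vanishes only at the origin.

Define curves $a(x)$ and $b(y)$ in $S^3$ by $a' = a \, \partial_xZ$, $b' = \partial_yZ \, b$ and $a(0)=b(0)=1$, and set $u(Z(x,y)) := a(x)b(y)$. Then $Du \, v = avb$, so $u$ is a $C^1$ isometric immersion. Moreover, $|D^2u| \le C/(|x|^\beta+|y|^\beta)$, and hence
\[
\int |D^2u|^p \le C \iint (|x|^\beta+|y|^\beta)^{1-p} \, dx \, dy < \infty.
\]
At the point $Z(t,-t) = 2\chi(t) \, \mathbf j$, whose distance from the origin is of order $t^{1+\beta}$, we have $Du \, \mathbf j = \mathbf j + 2t \, \mathbf k + o(t)$. Thus $Du$ is not H\"older continuous with exponent $\alpha'$.
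\end{proof}

Theorem \ref{thm:main} and Propositions \ref{pr:sphere} and \ref{pr:cones} show that the critical exponent for $C^1$ regularity is $2$ for $k=1$, and that it is $\max\{k+1, (d+k-1)/2\}$ if $k=2$, or if $k \ge 3$ and $d \ge k+3$. For $k \ge 3$ and $d \in \{k+1,k+2\}$, we only know that it lies between $(d+k-1)/2$ and $k+1$. For $k \ge 2$, we do not decide the endpoint $p=(d+k-1)/2$. We have shown that the H\"older exponent is optimal only for $d=2$.

\begin{thebibliography}{99}

\bibitem{AKM} I. Alpern, R. Kupferman and C. Maor. Asymptotic rigidity for shells in non-Euclidean elasticity. \emph{J. Funct. Anal.} 283 (2022), 109575.

\bibitem{AKM2} I. Alpern, R. Kupferman and C. Maor. Stability of isometric immersions of hypersurfaces. \emph{Forum Math. Sigma} 12 (2024). arXiv:2306.06654.

\bibitem{B} M. Ba\c{s}tu\u{g}. Rigidity of codimension-1 isometric immersions in complete manifolds. arXiv:2604.11130 (2026).

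\bibitem{Bo} J.-M. Bony. Principe du maximum dans les espaces de Sobolev. \emph{C. R. Acad. Sci. Paris S\'er. A} 265 (1967), 333--336.

\bibitem{C} L. A. Caffarelli. Some regularity properties of solutions of Monge Amp\`ere equation. \emph{Comm. Pure Appl. Math.} 44 (1991), 965--969.

\bibitem{Ci} K. J. Ciosmak. Leaves decompositions in Euclidean spaces. \emph{J. Math. Pures Appl.} 154 (2021), 212--244.

\bibitem{DT} M. Dajczer and R. Tojeiro. On compositions of isometric immersions. \emph{J. Differential Geom.} 36 (1992), 1--18.

\bibitem{FP} D. Ferus and U. Pinkall. Constant curvature 2-spheres in the 4-sphere. \emph{Math. Z.} 200 (1989), 265--271.

\bibitem{FJM} G. Friesecke, R. D. James and S. M\"uller. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. \emph{Comm. Pure Appl. Math.} 55 (2002), 1461--1506.

\bibitem{HV} P. Hornung and I. Vel\v{c}i\'c. Regularity of intrinsically convex $W^{2,2}$ surfaces and a derivation of a homogenized bending theory of convex shells. \emph{J. Math. Pures Appl.} 115 (2018), 1--23.

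\bibitem{JP} R. L. Jerrard and M. R. Pakzad. Sobolev spaces of isometric immersions of arbitrary dimension and co-dimension. \emph{Ann. Mat. Pura Appl.} 196 (2017), 687--716.

\bibitem{K} B. Kirchheim. \emph{Rigidity and geometry of microstructures}. Habilitation thesis, Universit\"at Leipzig, 2003.

\bibitem{KMS} R. Kupferman, C. Maor and A. Shachar. Reshetnyak rigidity for Riemannian manifolds. \emph{Arch. Ration. Mech. Anal.} 231 (2019), 367--408.

\bibitem{KS} R. Kupferman and J. P. Solomon. A Riemannian approach to reduced plate, shell, and rod theories. \emph{J. Funct. Anal.} 266 (2014), 2989--3039.

\bibitem{LeP} M. Lewicka and M. R. Pakzad. Scaling laws for non-Euclidean plates and the $W^{2,2}$ isometric immersions of Riemannian metrics. \emph{ESAIM Control Optim. Calc. Var.} 17 (2011), 1158--1173.

\bibitem{Li} P.-L. Lions. A remark on Bony maximum principle. \emph{Proc. Amer. Math. Soc.} 88 (1983), 503--508.

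\bibitem{LP} Z. Liu and M. R. Pakzad. Rigidity and regularity of codimension-one Sobolev isometric immersions. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 14 (2015), 767--817.

\bibitem{MP} S. M\"uller and M. R. Pakzad. Regularity properties of isometric immersions. \emph{Math. Z.} 251 (2005), 313--331.

\bibitem{O} T. Otsuki. On the existence of solutions of a system of quadratic equations and its geometrical application. \emph{Proc. Japan Acad.} 29 (1953), 99--100.

\bibitem{P} M. R. Pakzad. On the Sobolev space of isometric immersions. \emph{J. Differential Geom.} 66 (2004), 47--69.

\bibitem{Si} M. Sion. On general minimax theorems. \emph{Pacific J. Math.} 8 (1958), 171--176.

\bibitem{St} E. M. Stein. \emph{Singular integrals and differentiability properties of functions}. Princeton University Press, 1970.

\end{thebibliography}

\end{document}
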